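\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Ph}{\mathbf{\Phi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}{Definition}

\begin{document}

\title{Reconstructing signals from a union of linear subspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Blumensath's theorem that iterative projection stably reconstructs a signal near a union of subspaces from bi-Lipschitz samples. Two inequalities, which hold by definition, are expanded in terms of the reconstruction error. Their cross terms cancel, and what remains says that the error is dominated by a contraction of the half line.

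The proof needs no descent lemma and no surrogate minimisation. It gives the theorem with its explicit constants in any Hilbert space. It also yields a smaller noise constant over a wider range of bi-Lipschitz constants, and two lines in the plane show that this constant and this range are best possible.
\end{abstract}

\section{Introduction}

Compressed sensing recovers a $K$-sparse vector from a small number of noisy linear measurements \cite{CRT,Donoho}. The $K$-sparse vectors form a union of subspaces (UoS), as do structured sparse vectors, low rank matrices and multiband functions. It is therefore natural to study sampling for a general union \cite{LuDo}.

Blumensath \cite{B} showed that a single algorithm serves all these models. If the sampling operator has bi-Lipschitz constants $\beta<1.5\alpha$ on the union, then alternating a Landweber step with a projection brings the error down to the order of the noise in logarithmically many iterations. This extended earlier results for sparse \cite{BD} and structured sparse \cite{BCDH} signals.

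His proof, which follows Garg and Khandekar \cite{GK}, studies the decrease of the least squares cost. The same approach underlies his treatment of general constraint sets \cite{B2}, the noiseless results of Beck and Teboulle \cite{BT} and of Shah and Hegde \cite{SH}, and the work of Golbabaee and Davies \cite{GD}, who obtain stable recovery for $\beta<2\alpha$. Shorter arguments that work directly with the error were given by Foucart \cite{F} and by Traonmilin, Aujol and Guennec \cite{TAG}, but these use more than the bi-Lipschitz condition.

Our contribution is a direct argument that needs only the bi-Lipschitz condition and loses nothing in the constants. We first fix the setting, which is that of \cite{B}.

\subsection{The signal model and its samples}

Let $\cH$ and $\cL$ be Hilbert spaces. If they are complex, $\langle\cdot,\cdot\rangle$ denotes the real part of the inner product. Let $\Ph:\cH\to\cL$ be a bounded linear operator with adjoint $\Ph^*$. An arbitrary signal $\x\in\cH$ is observed as
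\[
\y=\Ph\x+\e,\qquad \e\in\cL .
\]
The model is a set $\A\subset\cH$ containing $\mathbf{0}$. Every UoS is such a set, and we shall not use the subspace structure.

\subsection{Bi-Lipschitz operators}

\begin{mydef}
The operator $\Ph$ is bi-Lipschitz on $\A$ with constants $0<\alpha\leq\beta$ if
\[
\alpha\|\x_1-\x_2\|^2\leq\|\Ph(\x_1-\x_2)\|^2\leq\beta\|\x_1-\x_2\|^2
\qquad\text{for all }\x_1,\x_2\in\A .
\]
\end{mydef}

In \cite{B} the condition is written with $\x_1+\x_2$. The two forms agree for a UoS, since then $\A=-\A$.

\subsection{Projections onto the model}

We assume that $\A$ is \emph{proximal}, meaning that every $\bz\in\cH$ has a nearest point in $\A$. We write $P_\A(\bz)$ for any such point and put
\[
\x_\A=P_\A(\x),\qquad \e_\A=\y-\Ph\x_\A=\Ph(\x-\x_\A)+\e .
\]

\section{The Iterative Projection Algorithm}

For a step size $\mu>0$, the algorithm is
\[
\x^0=\mathbf{0},\qquad \x^{n+1}=P_\A\bigl(\x^n+\mu\Ph^*(\y-\Ph\x^n)\bigr).
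\]
All iterates lie in $\A$. The result to be proved is the following.

\begin{thm}[{Blumensath \cite[Theorem 2]{B}}]
\label{thm:main}
Let $\Ph$ be bi-Lipschitz on the proximal set $\A$, with $\beta\leq 1/\mu<1.5\alpha$. For $\delta>0$ put\footnote{The formula for $n^\star$ presupposes $\x_\A\neq\mathbf{0}$, $\e_\A\neq\mathbf{0}$ and $1/\mu>\alpha$. Lemma \ref{lem} covers the other cases too.}
\[
c=\frac{4}{3\alpha-2/\mu},\qquad
n^\star=\left\lceil 2\,\frac{\ln\bigl(\delta\|\e_\A\|/\|\x_\A\|\bigr)}{\ln\bigl(2/(\mu\alpha)-2\bigr)}\right\rceil .
\]
Then every iterate $\x^n$ with $n\geq n^\star$ satisfies
\[
\|\x-\x^n\|\leq(c^{1/2}+\delta)\|\e_\A\|+\|\x-\x_\A\| .
\]
\end{thm}

This $c$ is the constant derived in the proof in \cite{B}. The statement there has $2\mu$ in place of $2/\mu$. That is a misprint, as the example in Section \ref{sec:example} confirms.

We obtain the theorem from a stronger estimate.

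\begin{lem}
\label{lem}
Let $\Ph$ be bi-Lipschitz on the proximal set $\A$, with $\beta\leq1/\mu<2\alpha$. Define $\rho\in[0,1)$ by $\rho^2=1/(\mu\alpha)-1$. Then for all $n\geq0$,
\begin{equation}
\label{eq:bound}
\|\x^n-\x_\A\|\leq C\|\e_\A\|+\rho^n\|\x_\A\|,
\qquad\text{where } C=\frac{2}{\sqrt{\alpha}\,(1-\rho^2)} .
\end{equation}
\end{lem}

\begin{proof}
Put $\bu=\x^n-\x_\A$, $\bv=\x^{n+1}-\x_\A$ and $\bz=\bu+\mu\Ph^*(\e_\A-\Ph\bu)$. Then
\[
\mu\|\Ph(\bv-\bu)\|^2\leq\|\bv-\bu\|^2
\qquad\text{and}\qquad
\|\bv-\bz\|^2\leq\|\bz\|^2 .
\]
The first holds because $\bv-\bu=\x^{n+1}-\x^n$ and $\mu\beta\leq1$. The second holds because $\x^{n+1}=P_\A(\x_\A+\bz)$ and $\x_\A\in\A$. With the squares expanded, they are the two halves of
\begin{equation}
\label{eq:chain}
\begin{split}
\mu\|\Ph\bv\|^2+\mu\|\Ph\bu\|^2-\|\bu\|^2
&\leq\|\bv\|^2-2\langle\bv,\bu\rangle+2\mu\langle\Ph\bv,\Ph\bu\rangle\\
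&\leq2\mu\langle\Ph\bv,\e_\A\rangle .
\end{split}
\end{equation}
Compare the outer terms. By Cauchy--Schwarz and $\|\Ph\bu\|^2\geq\alpha\|\bu\|^2$,
\[
\|\Ph\bv\|^2-2\|\e_\A\|\,\|\Ph\bv\|\leq(1/\mu-\alpha)\|\bu\|^2=\alpha\rho^2\|\bu\|^2 .
\]
Solving this quadratic inequality for $\|\Ph\bv\|$ gives, with $\eta=\|\e_\A\|/\sqrt\alpha$,
\[
\|\bv\|\leq\frac{\|\Ph\bv\|}{\sqrt\alpha}\leq F(\|\bu\|),
\qquad\text{where } F(t)=\eta+\sqrt{\eta^2+\rho^2t^2}.
\]
On $[0,\infty)$ the function $F$ is non-decreasing and $\rho$-Lipschitz, since the root is the length of the vector $(\eta,\rho t)$. It fixes $R=2\eta/(1-\rho^2)=C\|\e_\A\|$, since $R\geq\eta$ and $(R-\eta)^2=\eta^2+\rho^2R^2$. So for $d\geq0$, the bound $\|\bu\|\leq R+d$ implies $\|\bv\|\leq R+\rho d$. Induction from $\|\x^0-\x_\A\|=\|\x_\A\|$ gives \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $2\rho^2=2/(\mu\alpha)-2<1$, so for $n\geq n^\star$,
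\[
C^2\leq\frac{4}{\alpha(1-2\rho^2)}=c
\qquad\text{and}\qquad
\rho^n\|\x_\A\|\leq(2\rho^2)^{n/2}\|\x_\A\|\leq\delta\|\e_\A\| .
\]
Insert these in \eqref{eq:bound} and use $\|\x-\x^n\|\leq\|\x^n-\x_\A\|+\|\x-\x_\A\|$.
\end{proof}

\subsection{A remark on earlier proofs}

Each half of \eqref{eq:chain} has a precedent. Expanding the nearest point inequality around the target is Foucart's device for sparse vectors \cite{F}. It produces the cross term $\langle\bv,(I-\mu\Ph^*\Ph)\bu\rangle$, which he bounds by a restricted isometry constant of order $3K$. For a general UoS this would require control of $\Ph$ on sums of three subspaces, whereas the bi-Lipschitz condition concerns sums of two. The noiseless argument in \cite{TAG} assumes instead a bound on $\|(I-\mu\Ph^*\Ph)\bu\|$, which the bi-Lipschitz condition does not supply either. In \eqref{eq:chain} the cross term needs no bound, because it also occurs in the upper Lipschitz inequality for two consecutive iterates.

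Applying that inequality to consecutive iterates is the idea we take from \cite{GK,B}. In \cite{B} it is used to bound the change in the least squares cost. The projection is then shown to minimise a quadratic surrogate, and the surrogate at $\x_\A$ is reassembled into a bound on the residual. Up to rearrangement, that bound is what we read off from the outer terms of \eqref{eq:chain}, and its noiseless form is also in \cite{SH}. Thus the inequality is known, and the saving is that one display replaces these three steps.

The proof in \cite{B} goes on to convert the residual back into an error, using $\|\mathbf{p}+\mathbf{q}\|^2\leq2\|\mathbf{p}\|^2+2\|\mathbf{q}\|^2$. It then sums a geometric series and splits a square root. The fixed point of $F$ replaces these steps, and it avoids the factor $2$ that is responsible for the threshold $1.5\alpha$.

The range $1/\mu<2\alpha$ and the rate $\rho$ in Lemma \ref{lem} already appear in \cite[Theorem 1]{GD}, which also allows inexact gradients and projections. The noise constant there is $2\sqrt\beta/(\alpha(1-\rho))$, which is $(1+\rho)\sqrt{\beta/\alpha}$ times ours. It can exceed $c^{1/2}$, so that result does not contain Theorem \ref{thm:main}. For $\alpha=4$ and $\beta=1/\mu=5$, the constants of \cite{GD}, of Theorem \ref{thm:main} and of Lemma \ref{lem} are $\sqrt5$, $\sqrt2$ and $4/3$.

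\section{An example: two lines in the plane}
\label{sec:example}

This section is not needed for the proof. It shows that the constant and the range in Lemma \ref{lem} cannot be improved.

Let $\cH=\cL=\R^2$, $\Ph=\operatorname{diag}(\sqrt\beta,\sqrt\alpha)$ and $\mu=1/\beta$. Fix $0<s<1/2$ and choose $t>0$ so small that $s\sqrt{1+t^2}<1-s$. Let $\A$ be the union of the lines spanned by $(1,0)$ and $(1,t)$. Since $\A-\A=\R^2$, the bi-Lipschitz constants are exactly $\alpha$ and $\beta$. Take
\[
\x=\x_\A=(1,t),\qquad \e=\e_\A=\Bigl(0,\frac{(s-\mu\alpha)t}{\mu\sqrt\alpha}\Bigr).
\]
Then $\mu\Ph^*\y=(1,st)$, and $I-\mu\Ph^*\Ph$ vanishes on the first line. Whenever $\x^n$ lies on that line, the point to be projected is therefore $(1,st)$. Its distances from the two lines are $st$ and $(1-s)t/\sqrt{1+t^2}$, and the first is smaller. Hence
\[
\x^n=(1,0)\quad\text{and}\quad\|\x^n-\x\|=t\qquad\text{for all }n\geq1 .
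\]

If $1/\mu<2\alpha$, then
\[
\frac{\|\x^n-\x\|}{\|\e\|}=\frac{\mu\sqrt\alpha}{\mu\alpha-s}
\longrightarrow\frac{2\sqrt\alpha}{2\alpha-1/\mu}=C
\qquad\text{as }s\to\tfrac12 ,
\]
so no smaller function of $\alpha$ and $\mu$ can replace $C$ in \eqref{eq:bound}. If $1/\mu=2\alpha$, the same ratio is unbounded. If $1/\mu>2\alpha$, the choice $s=\mu\alpha$ makes $\e=\mathbf{0}$, and the algorithm fails on exact data.

Finally, take $\alpha=4$, $\beta=5$, $s=2/5$ and $t=1$. Then $\|\x^n-\x\|=\|\e\|=1$ for all $n\geq1$. With $\delta=0.1$ we have $n^\star=8$, and the misprinted constant $4/(3\alpha-2\mu)$ would bound the error by less than $0.7$. The constant must therefore be read as in Theorem \ref{thm:main}.

\section{Conclusion}

The recovery theorem for the Iterative Projection Algorithm follows from one cancellation and one scalar contraction. The argument applies to every proximal set containing the origin. Throughout the range $\beta\leq1/\mu<2\alpha$ it gives the optimal noise constant $2\sqrt\alpha/(2\alpha-1/\mu)$.

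\end{document}
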